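\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\GM{\mathsf{\Gamma}\mathsf{M}}
\newcommand\Lap{\mathfrak A}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathcal C}
\newcommand\DD{\mathcal D}
\newcommand\EE{\mathcal E}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\WW{\mathcal W}
\newcommand\im{\mathfrak i}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\dv{\operatorname{div}}

\numberwithin{equation}{section}
\newtheoremstyle{res}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{.}{ }
  {\thmnumber{(#2)}\thmname{ #1}}
\newtheoremstyle{txt}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{.}{ }
  {\thmnumber{(#2)}\thmname{ #1}}
\theoremstyle{res}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{txt}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
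\newtheorem{rmks}[equation]{Remarks}
\newcommand\step[1]{\par\medskip\noindent\emph{#1.}\ }

\begin{document}

\title[Smoothness on strip complexes]
{Harmonic functions and the heat kernel on strip complexes:
a short proof of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendikov, Saloff-Coste, Salvatori and Woess proved that harmonic functions
and the heat kernel on a strip complex are smooth up to the bifurcation
manifolds, where they satisfy Kirchhoff's law. We derive this from one
integration by parts on a star graph. The argument treats the Laplace and
heat equations together and needs no Poincar\'e inequality, Moser iteration,
Schauder estimate or difference quotient. It applies to solutions that are
only locally integrable. As a consequence, it also gives the existence of the
heat kernel, the bounds for its derivatives, and essential self-adjointness
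of the Laplacian on every complete strip complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{A. The example of treebolic space}
Mark the lines $s=\mathsf q^k$, $k\in\Z$, in the hyperbolic half plane
$\{x+\im s: s>0\}$, and let the plane branch upwards into $\mathsf p$ sheets
along each of them. The result is treebolic space. It carries a family of
Laplacians which act between the lines as
$s^2(\partial_x^2+\partial_s^2)+\alpha s\,\partial_s$. Along a line, the
vertical derivative from below should equal $\beta$ times the sum of the
$\mathsf p$ vertical derivatives from above. These operators are constructed
from Dirichlet forms, and the construction does not tell us that the
one-sided derivatives of a harmonic function, or of the heat kernel, exist.

\subsection*{B. Regularity on general strip complexes}
{\sc Bendikov, Saloff-Coste, Salvatori and Woess}~\cite{BSSW} settled this
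problem for all \emph{strip complexes}, which are weighted products of a
metric graph with a Riemannian manifold $M$. Their main regularity result
\cite[Theorems 5.9, 5.19 and 5.23]{BSSW} says that harmonic functions, time
regular weak solutions of the heat equation, and the heat kernel are smooth
on each closed strip and obey Kirchhoff's law. It also bounds every
derivative of the heat kernel by the kernel itself at a later time. Our
purpose is to give a short proof of all these statements.

The idea is as follows. The coefficients of the equation depend only on the
graph variable $s$. Hence, after localization, one may expand a solution in
joint eigenfunctions of $\partial_t$ and $-\Delta_M$, with eigenvalues
$\im\tau$ and $\lambda$. Each coefficient $y$ solves an ordinary differential
equation on a star graph. When that equation is multiplied by $\bar y$ and
integrated, Kirchhoff's law removes the contribution of the vertex, and one
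gains a factor $1+\lambda+|\tau|$. Localization costs only a factor
$(1+\lambda)^{1/2}$. Repeating the step gives smoothness in $(t,x)$, and the
equation then gives smoothness in $s$.

Let us set this beside the existing arguments. The proof in \cite{BSSW} first
establishes volume doubling and a Poincar\'e inequality, in order to obtain
H\"older continuity and the Harnack inequality from the Moser iteration of
{\sc Sturm}~\cite{St}. It continues with a bootstrap in H\"older spaces that
alternates between Neumann and Dirichlet problems and rests on a
hypoellipticity theorem for the nonlocal operator
$\mathrm{Id}+\sqrt{-\Delta_M}$. A second bootstrap treats the heat equation.

Later work offers alternatives to parts of that proof. On compact open books,
whose junction conditions are studied by {\sc Akduman and
Kuchment}~\cite{AK}, {\sc Marconi}~\cite[\S3]{Ma} proves smoothness of finite
energy solutions of the resolvent equation by iterated difference quotients.
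{\sc Hou and Saloff-Coste}~\cite{HS} show, in a large class of Dirichlet
spaces, that weak solutions are automatically time regular. A proof assembled
from these results would consist of an elliptic theory, a separate theorem on
time derivatives, and the Harnack inequality for the kernel bound. Here all
three are replaced by the single induction of Section~\ref{smooth}. The
saving is possible because that induction can start in a Sobolev space of
negative order. It therefore bounds all derivatives of a solution by its
$\LL^1$ norm, and the kernel bound follows from the semigroup law. On the
other hand, we rely on the product structure, which \cite{Ma} and \cite{HS}
do not, and we do not obtain scale invariant estimates.

Several ingredients are borrowed. Treating tangential derivatives before
normal ones is the scheme of {\sc Nirenberg}~\cite{Ni}, and reduction to an
ordinary differential equation by tangential Fourier analysis is classical
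for boundary problems; see {\sc Lions and Magenes}~\cite{LM}. The kernel is
constructed as on a manifold, compare with {\sc Grigor'yan}~\cite[Ch.~7]{Gr}.
The use of analyticity to prove strict positivity follows
{\sc Simon}~\cite{Si}. Deducing Harnack type bounds from hypoellipticity and
a positive kernel is an idea of {\sc Bony}~\cite{Bo}.

Section~\ref{strip} contains the definitions. Solutions of the Laplace and
heat equations are treated in Section~\ref{smooth}, and the heat kernel in
Section~\ref{kernel}. Section~\ref{uniq} is an application: we prove the
essential self-adjointness theorem \cite[Theorem 7.11]{BSSW} without its
hypothesis that a strip-adapted approximation of $\mathbf 1$ exists, and we
answer the question raised in \cite[\S8]{BSSW}. The textbook facts that we
use are stated in the appendix as (A1)--(A5). No result of \cite{BSSW} enters
the proofs.

\section{Strip complexes}\label{strip}

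\subsection*{A. Geometry and Dirichlet form}
Let $\Gamma^1$ be a connected, locally finite metric graph without loops.
Each edge $e$ is a compact interval $I_e$ with arc length parameter $s$, and
$E_v$ is the set of edges at the vertex $v$. \emph{When working near $v$, we
measure $s$ from $v$ on every edge of $E_v$.} Let $(M,g)$ be a connected
Riemannian manifold without boundary, of dimension $n\ge0$, with volume
element $dx$. The strip complex $\GM=\Gamma^1\times M$ is the union of the
closed strips $S_e=I_e\times M$. They meet along the bifurcation manifolds
$M_v=\{v\}\times M$. A subscript $e$ denotes restriction to the edge or strip.

On each closed edge we are given smooth, strictly positive functions $\phi_e$
and $\psi_e$. They need not match at the vertices. The metrics
$\phi_e\cdot(ds^2+g)$ define a gradient $\nabla$ and a length distance $\rho$
on $\GM$. With $a=\psi\,\phi^{(n-1)/2}$, the measure and the energy are
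$$
d\mu=a\,\phi\,ds\,dx,\qquad
\EE(f,u)=\int(\nabla f,\nabla u)\,d\mu
=\int\bigl(\partial_sf\,\partial_su+g(\nabla_Mf,\nabla_Mu)\bigr)\,a\,ds\,dx .
$$
We write $\langle\cdot,\cdot\rangle$ for the inner product of
$\LL^2=\LL^2(\GM,\mu)$. For $\Omega$ open in $\GM$, the space
$\CC^\infty(\Omega)$ consists of the continuous functions whose restriction
to each $\Omega\cap S_e$ is smooth up to the boundary of $S_e$. With locally
uniform convergence of all derivatives on these sets, it is a Fr\'echet
space. A subscript $c$ always indicates compact support.

The space $\WW^1$ consists of the functions in $\LL^2$ that have weak first
derivatives in each open strip, finite energy, and the same trace on $M_v$
from all adjacent strips. The spaces $\WW^1_c(\Omega)$ and
$\WW^1_{\rm loc}(\Omega)$ are defined from it as usual, and $\WW^1_0$ is the
closure of $\CC^\infty_c(\GM)$ in $\WW^1$. The form $(\EE,\WW^1_0)$ is closed
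by continuity of the traces, and Markovian by the chain rule. Its generator
is the Laplacian $\Delta$. Thus the operators $H_t=e^{t\Delta}$ are
self-adjoint contractions of $\LL^2$ that preserve positivity.

\subsection*{B. The bifurcation condition}
Inside the strips, put
$$
L=a^{-1}\,\partial_s\,a\,\partial_s,\qquad \Lap=\phi^{-1}(L+\Delta_M).
$$
Let $\KK(\Omega)$ be the space of those $f\in\CC^\infty(\Omega)$ which
satisfy \emph{Kirchhoff's law}
\begin{equation}\label{kir}
\sum_{e\in E_v}a_e(v)\,\partial_sf_e=0\quad\text{on }M_v\cap\Omega,
\text{ for every vertex }v.
\end{equation}
If $f\in\KK(\Omega)$, $u\in\WW^1_{\rm loc}(\Omega)$, and one of them has
compact support, then
\begin{equation}\label{green}
\EE(f,u)=-\int u\,\Lap f\,d\mu .
\end{equation}
Indeed, when we integrate by parts in each strip, the boundary terms on $M_v$
add up to the trace of $u$ integrated against the sum in \eqref{kir}. In
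particular, $\KK_c(\GM)\subset\Dom(\Delta)$, and $\Delta=\Lap$ on
$\KK_c(\GM)$.

\begin{rmk}
In \cite{BSSW}, the law is written with the weights
$\psi_e(v)\phi_e(v)^{-1/2}=a_e(v)\,\phi_e(v)^{-n/2}$. This is the same as
\eqref{kir} when $n=0$ or when $\phi$ is continuous at $v$, as in treebolic
space. When $\phi$ jumps, those weights have to be multiplied by the area
factor $\phi_e(v)^{n/2}$. For example, let two edges meet at $v$, with $\phi$
and $\psi$ constant on each. The function equal to $s/a_1$ on the first and
to $-s/a_2$ on the second is weakly harmonic near $M_v$ by \eqref{green},
which forces weights proportional to $a_1,a_2$.
\end{rmk}

\subsection*{C. Solutions}
Since $\R\times\GM=\Gamma^1\times(\R\times M)$, the spaces $\CC^\infty(Q)$
and $\KK(Q)$ also make sense for open $Q\subset\R\times\GM$.

\begin{dfn}
A \emph{classical solution} of the heat equation in $Q$ is a function
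$u\in\KK(Q)$ with $\partial_tu=\Lap u$ in every strip. A \emph{very weak
solution} is a function $u\in\LL^1_{\rm loc}(Q)$ such that
\begin{equation}\label{vw}
\int_Q u\,(\partial_tf+\Lap f)\,d\mu\,dt=0\quad\text{for all }f\in\KK_c(Q).
\end{equation}
\end{dfn}

The \emph{weak solutions} of \cite{BSSW} are the functions that belong
locally to
$\LL^2(\R\to\WW^1_0)\cap\WW^1\bigl(\R\to(\WW^1_0)^*\bigr)$ and satisfy
$\int\bigl(\langle\partial_tu,f\rangle+\EE(u,f)\bigr)\,dt=0$ for all $f$ in
that space with compact support in $Q$. By \eqref{green} and an integration by
parts in $t$,
\begin{equation}\label{impl}
\text{classical}\ \Longrightarrow\ \text{weak}\ \Longrightarrow\
\text{very weak}.
\end{equation}
A weak solution of $\Delta u=0$ in $\Omega$ is a function
$u\in\WW^1_{\rm loc}(\Omega)$ with $\EE(u,f)=0$ for all
$f\in\WW^1_c(\Omega)$.

By a \emph{patch} we mean a compact subset $K$ of $I_e\times U$, where $U$ is
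a coordinate chart of $M$. A patch may meet the bifurcation manifolds. On
$K$, the symbol $\partial_\xi^\kappa$ denotes a partial derivative in the
coordinates $\xi=(s,x_1,\dots,x_n)$, taken within $S_e$.

\section{Smoothness of very weak solutions}\label{smooth}

\subsection*{A. The regularity theorem}

\begin{thm}\label{main}
Let $Q\subset\R\times\GM$ be open. Every very weak solution $u$ in $Q$
coincides almost everywhere with a classical solution. If $K$ is a patch and
$[t_1,t_2]\times K\subset Q$, then for all $k$ and $\kappa$ there is a
constant $C$, independent of $u$, such that
\begin{equation}\label{L1}
\sup_{[t_1,t_2]\times K}|\partial_t^k\partial_\xi^\kappa u|
\le C\int_Q|u|\,d\mu\,dt .
\end{equation}
\end{thm}

This contains Theorems 5.9 and 5.19 of \cite{BSSW}, the latter without any
assumption of time regularity.

\begin{cor}
{\rm (a)} A function is a weak solution of $\Delta u=0$ in $\Omega$ if and
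only if it has a version in $\CC^\infty(\Omega)$ that satisfies $\Lap u=0$ in
each strip and Kirchhoff's law \eqref{kir}.

{\rm (b)} Every weak solution of the heat equation has a version which,
together with all its time derivatives, is a classical solution.
\end{cor}

\begin{proof}
In (a), ``if'' follows from \eqref{green}. Conversely, \eqref{green} shows
that a weak solution of $\Delta u=0$ is a time independent very weak solution
in $\R\times\Omega$, so the theorem applies. For (b), use \eqref{impl} and
the theorem, and differentiate in $t$ the equation, the continuity condition
along $M_v$, and \eqref{kir}.
\end{proof}

\subsection*{B. An ordinary differential equation on a star}
Fix a vertex $v$ and a number $\ell>0$ less than half the length of each edge
at $v$. Let $Y$ be the star formed by the segments $0\le s\le\ell$ of these
edges. Integrals and norms on $Y$ refer to the measure $a\,ds$. We call a
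complex function $y$ on $Y$ \emph{admissible} if each $y_e$ is in
$\CC^1[0,\ell]$ with absolutely continuous derivative, the values $y_e(0)$
coincide, and $\sum_ea_e(0)\,y_e'(0)=0$.

\begin{lem}\label{star}
There is a constant $C$, depending only on $Y$, $a$ and $\phi$, with the
following properties.

{\rm (a)} Let $y,G\in\LL^1(Y)$. Suppose that $\int_Yy\,Lz=\int_YG\,z$ for
every admissible $z$ that is smooth on each segment and vanishes near
$s=\ell$. Then $y$ has an admissible version, and
$\|y\|_\infty\le C(\|y\|_1+\|G\|_1)$.

{\rm (b)} Let $y$ be admissible and vanish near $s=\ell$. Then for all
$\lambda\ge0$ and $\tau\in\R$,
$$
(1+\lambda+|\tau|)\,\|y\|_2\le C\,\|(1+\lambda+\im\tau\phi-L)\,y\|_2 .
$$
\end{lem}

\begin{proof}
(a) Taking $z$ supported inside one segment gives $(ay_e')'=aG$ in the sense
of distributions. Hence
$$
y_e(s)=c_1+c_2\int_0^s\frac{d\sigma}{a(\sigma)}
+\int_0^s\frac1{a(\sigma)}\int_0^\sigma a(r)G(r)\,dr\,d\sigma .
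$$
So $y_e$ has the required regularity. The last term is bounded by
$C\|G\|_1$, and the first two lie in a two-dimensional space, on which the
$\LL^1$ and $\LL^\infty$ norms are equivalent. This proves the estimate.
Integration by parts now reduces the hypothesis to
$$
\sum_ea_e(0)\bigl(y_e(0)\,z_e'(0)-y_e'(0)\,z_e(0)\bigr)=0 .
$$
The choice $z=1$ near $v$ gives $\sum_e a_e(0)y_e'(0)=0$. If instead, near
$v$, we let $z$ be $s/a_e(0)$ on $e$, $-s/a_{e'}(0)$ on another edge $e'$,
and $0$ on the remaining edges, we get $y_e(0)=y_{e'}(0)$.

(b) Let $F=(1+\lambda+\im\tau\phi-L)y$. Since $y$ is admissible, integration
by parts produces no term at $v$, and
$$
\int_YF\,\bar y=\|y'\|_2^2+(1+\lambda)\|y\|_2^2+\im\tau\int_Y\phi\,|y|^2 .
$$
The real part gives $(1+\lambda)\|y\|_2\le\|F\|_2$. The imaginary part gives
$|\tau|\,(\min_Y\phi)\,\|y\|_2\le\|F\|_2$.
\end{proof}

\subsection*{C. Proof of Theorem \ref{main}}
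In the open strips, $u$ is a distributional solution of the heat equation of
a smooth weighted manifold. By (A1), it is smooth there, and
\begin{equation}\label{pde}
Lu=\phi\,\partial_tu-\Delta_Mu .
\end{equation}
We have to study $u$ near a point $(t_0,v,x_0)\in Q$, where $v$ is a vertex.

\step{Step 1: tangential Fourier series}
Choose an open interval $J\ni t_0$, a star $Y$ at $v$, and a coordinate ball
$U\ni x_0$, all small, with $\overline J\times Y\times\overline U\subset Q$.
Regard $J$ as an arc of the circle $\mathbb S=\R/2\pi\Z$. Use the coordinates
to regard $U$ as a subset of the torus $N=\mathbb S^n$, and extend $g$ from
$\overline U$ to a Riemannian metric on $N$. (If $n=0$, then $U=N$ is a
point.) The products of exponentials on $\mathbb S$ with eigenfunctions of
$\Delta_N$ form an orthonormal basis $(\Phi_j)$ of $\LL^2(\mathbb S\times N)$
with
$$
\partial_t\Phi_j=\im\tau_j\Phi_j,\qquad-\Delta_N\Phi_j=\lambda_j\Phi_j,
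\qquad\tau_j\in\Z,\quad\lambda_j\ge0 .
$$
For smooth $f$ on $\mathbb S\times N$, with coefficients
$\widehat f_j=\int f\,\overline{\Phi_j}\,dx\,dt$, and for $p,q\in\R$, put
$$
|f|_{p,q}^2=\sum_j(1+|\tau_j|)^{2p}\,(1+\lambda_j)^{q}\,|\widehat f_j|^2 .
$$
This is the Sobolev norm of order $p$ in $t$ and order $q$ in $x$. We have
\begin{equation}\label{sob}
|\partial_{x_i}f|_{p,q-1}\le C\,|f|_{p,q},\qquad\text{and}\qquad
\|f\|_{\CC^k}\le C\,|f|_{r,r}\quad\text{if }r>k+\tfrac{n+1}2 .
\end{equation}
The first inequality is (A2) on $N$, applied to each Fourier coefficient in
$t$. The second is (A3), because $|f|_{r,r}$ dominates the usual Sobolev norm
of order $r\ge0$ on $\mathbb S\times N$. For a function $w(t,s,x)$ that is
smooth where $s>0$, put
$$
\|w\|_{p,q}^2=\int_Y|w(\cdot,s,\cdot)|_{p,q}^2
=\sum_j(1+|\tau_j|)^{2p}\,(1+\lambda_j)^{q}\,\|\widehat w_j\|_2^2
\ \in[0,\infty].
$$

Fix a smooth function $\theta(s)$ equal to $1$ near $s=0$ and to $0$ near
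$s=\ell$. We shall prove the following assertion for all real $r$:
\begin{equation}\tag{$R_r$}
\|\theta\chi u\|_{r,r}<\infty\quad\text{for every }
\chi\in\CC^\infty_c(J\times U).
\end{equation}

\step{Step 2: the vertex conditions and the start of the induction}
For $f\in\CC_c^\infty(J\times U)$, define a function on $Y$ by
$u_f(s)=\int u(t,s,x)f(t,x)\,dx\,dt$. If $z$ is as in Lemma~\ref{star}(a),
then $z(s)f(t,x)$ belongs to $\KK_c(Q)$, and \eqref{vw} becomes
$$
\int_Yu_f\,Lz=-\int_Y\bigl(\phi\,u_{\partial_tf}+u_{\Delta_Nf}\bigr)\,z .
$$
Since $u$ is integrable on $J\times Y\times U$, the lemma shows that
\begin{equation}\label{adm}
u_f\text{ is admissible, and }\ \|u_f\|_\infty\le C\,\|f\|_{\CC^2}
\end{equation}
with $C$ independent of $f$. Replace $f$ by $\chi f$, where now $f$ is any
smooth function on $\mathbb S\times N$. By \eqref{sob},
$$
\Bigl|\int\theta\chi u\,f\,dx\,dt\Bigr|\le C\,|f|_{n+3,n+3}
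\quad\text{uniformly in }s .
$$
By duality, $(R_r)$ holds for $r=-n-3$.

\step{Step 3: $(R_r)$ implies $(R_{r+1/3})$}
Let $w=\theta\chi u$ and, for $s>0$, let
$F=(1+\phi\,\partial_t-L-\Delta_N)\,w$. By \eqref{pde} and the product rule,
$$
F=(\chi+\phi\,\partial_t\chi+\Delta_N\chi)\,\theta u
-2\dv_N(\theta u\,\nabla_N\chi)-\chi\,\bigl(L(\theta u)-\theta Lu\bigr).
$$
The last term is smooth and vanishes near $s=0$, so all its norms are finite.
The divergence has the form
$\theta\chi_0u+\sum_{i}\partial_{x_i}(\theta\chi_iu)$ with
$\chi_0,\dots,\chi_n\in\CC_c^\infty(J\times U)$, and $\phi$ is a bounded
function of $s$ alone. Thus $(R_r)$ and \eqref{sob} give
$\|F\|_{r,r-1}<\infty$.

The coefficient $\widehat w_j=\theta\,u_{\chi\overline{\Phi_j}}$ is
admissible by \eqref{adm}, and
$(1+\lambda_j+\im\tau_j\phi-L)\,\widehat w_j=\widehat F_j$. By
Lemma~\ref{star}(b),
$$
(1+|\tau_j|)^{1/3}(1+\lambda_j)^{2/3}\,\|\widehat w_j\|_2
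\le(1+\lambda_j+|\tau_j|)\,\|\widehat w_j\|_2\le C\,\|\widehat F_j\|_2 .
$$
Square this, multiply by $(1+|\tau_j|)^{2r}(1+\lambda_j)^{r-1}$, and sum over
$j$. The result is
$$
\|w\|_{r+1/3,\,r+1/3}\le C\,\|F\|_{r,r-1}<\infty .
$$
Hence $(R_r)$ holds for all $r$.

\step{Step 4: normal derivatives}
In one of the strips at $v$, consider a box $B=J'\times(0,\ell')\times U'$,
where the interval $J'$ and the ball $U'$ are relatively compact in $J$ and
$U$, and $\theta=1$ on $[0,\ell']$. Let $\mathcal T$ be the space of smooth
functions on $B$ whose $(t,x)$-derivatives of all orders $\ge0$ are in
$\LL^2(B)$. By Step~3 and \eqref{sob}, $u\in\mathcal T$. By \eqref{pde},
$\partial_s(a\,\partial_su)\in\mathcal T$. Integrating from $s=\ell'$, where
$u$ is smooth, we find $\partial_su\in\mathcal T$. Differentiating
\eqref{pde} expresses $\partial_s^{k+2}u$ as a combination, with coefficients
smooth on $\overline B$, of $(t,x)$-derivatives of
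$u,\dots,\partial_s^{k+1}u$. So $\partial_s^ku\in\mathcal T$ for every $k$,
and $u$ extends smoothly to $\overline B$ by (A3).

The admissibility of $u_f$ for every $f$ now says that the boundary values
from the different strips agree on $J\times\{v\}\times U$, and that
\eqref{kir} holds there. Thus $u$ is a classical solution.

Finally, the integrable very weak solutions form a closed subspace of
$\LL^1(Q)$. We have just mapped it into $\CC^\infty(Q)$. This map has closed
graph, since convergence in either space implies convergence in
$\LL^1_{\rm loc}(Q)$. It is therefore continuous, which is \eqref{L1}.
\qed

\section{The heat kernel}\label{kernel}

The next statement contains \cite[Theorem 5.23]{BSSW}, where $T=2t_2$. The
existence of the kernel is part of the conclusion.

\begin{thm}\label{hk}
The semigroup $H_t$ has a continuous, symmetric, strictly positive kernel
$h(t,\xi,\zeta)$ with respect to $\mu$. It is smooth on each set
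$(0,\infty)\times S_e\times S_{e'}$. For every patch $K$ and all $k,\kappa$,
the following hold.

{\rm (a)} For fixed $\xi\in K$, the function
$(t,\zeta)\mapsto\partial_t^k\partial_\xi^\kappa h(t,\xi,\zeta)$ is a
classical, and hence a weak, solution of the heat equation in
$(0,\infty)\times\GM$.

{\rm (b)} Given $0<t_1\le t_2<T$, there is a constant $C$ such that
$$
\sup_{(t,\xi)\in[t_1,t_2]\times K}
|\partial_t^k\partial_\xi^\kappa h(t,\xi,\zeta)|\le C\,h(T,\xi_0,\zeta)
\quad\text{for all }\xi_0\in K,\ \zeta\in\GM .
$$
\end{thm}

\begin{proof}
\emph{Step 1: construction.}
For $f\in\LL^2$ and $F\in\KK_c(\R\times\GM)$, integrating the derivative of
$\langle H_tf,F(t,\cdot)\rangle$ gives
\begin{equation}\label{duh}
\int_0^\infty\langle H_tf,\partial_tF+\Lap F\rangle\,dt
=-\langle f,F(0,\cdot)\rangle .
\end{equation}
So $H_tf$ is a very weak solution in $(0,\infty)\times\GM$. Write $H_tf(\xi)$
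for its classical version. This represents $H_tf$ for every $t>0$, because
both depend continuously on $t$ in $\LL^2_{\rm loc}$.

By \eqref{L1}, with $Q$ relatively compact, $H_tf(\xi)$ and each of its
derivatives are bounded by $C\|f\|_2$, locally uniformly in $(t,\xi)$. Thus
$H_tf(\xi)=\langle h_{t,\xi},f\rangle$ for a unique $h_{t,\xi}\in\LL^2$, and
the derivatives are represented in the same way. The remainders in Taylor's
formula are then uniform over $\|f\|_2\le1$, so $(t,\xi)\mapsto h_{t,\xi}$ is
a smooth map from each $(0,\infty)\times S_e$ into $\LL^2$.

The semigroup law and self-adjointness give $h_{t+r,\xi}=H_rh_{t,\xi}$. Hence
$h_{t+r,\xi}$ has a continuous version $h(t+r,\xi,\cdot)$, namely
\begin{equation}\label{ck}
h(t+r,\xi,\zeta)=\langle h_{t,\xi},h_{r,\zeta}\rangle
=\int h(t,\xi,\eta)\,h(r,\zeta,\eta)\,d\mu(\eta)\qquad(t,r>0).
\end{equation}
With $r=t$, this shows that $h$ is symmetric, continuous, and smooth on each
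$(0,\infty)\times S_e\times S_{e'}$. It is nonnegative because $H_t$
preserves positivity. Since $h(t,\xi,\cdot)=H_{t-r}h_{r,\xi}$ for $t>r$, it
is a classical solution in $(t,\zeta)$. By joint smoothness we may apply
$\partial_t^k\partial_\xi^\kappa$ to the equation and to the conditions along
the bifurcation manifolds. This proves~(a).

\step{Step 2: positivity}
Let $f\in\LL^2$ equal $1$ on an open neighbourhood $\Omega$ of $\xi$. Extend
$H_tf$ by the value $1$ for $t\le0$. The extension is a very weak solution in
$\R\times\Omega$, by \eqref{duh} and because \eqref{green} gives
$\int\Lap F(t,\cdot)\,d\mu=0$. By Theorem~\ref{main} it is continuous, so
$\langle h_{t,\xi},f\rangle\to1$ as $t\to0$. Thus $h_{t,\xi}\ne0$ for small
$t$, and then for all $t$, since $H_r$ is injective. By \eqref{ck},
$h(t,\xi,\xi)>0$ for all $t$ and $\xi$.

Write $\xi\sim\zeta$ if $h(t,\xi,\zeta)>0$ for some $t$. By \eqref{ck} and
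continuity, this is an equivalence relation with open classes. As $\GM$ is
connected, there is only one class. Suppose that $h(t_0,\xi,\zeta)=0$. For
$t<t_0$, the integrand in \eqref{ck} with $r=t_0-t$ must then vanish at
$\eta=\zeta$, so $h(t,\xi,\zeta)=0$. But
$h(t,\xi,\zeta)=\langle H_{t-2r}h_{r,\xi},h_{r,\zeta}\rangle$ is real
analytic in $t>2r$ by the spectral theorem, for every $r>0$. So it vanishes
for all $t$, which contradicts $\xi\sim\zeta$.

\step{Step 3: the bound}
Choose a neighbourhood $Q=I\times\Omega$ of $[t_1,t_2]\times K$ that is
relatively compact in $(0,T)\times\GM$. By Step~2, there is $c>0$ such that
$h(T-t,\xi_0,\eta)\ge c$ for $(t,\eta)\in Q$ and $\xi_0\in K$. By \eqref{ck},
$$
c\int_\Omega h(t,\eta,\zeta)\,d\mu(\eta)\le h(T,\xi_0,\zeta)
\quad\text{for all }t\in I,\ \zeta\in\GM .
$$
Integrate over $I$ and apply \eqref{L1} to the solution
$h(\cdot,\cdot,\zeta)$. This gives (b).
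\end{proof}

\section{Uniqueness of the self-adjoint extension}\label{uniq}

As in \cite{BSSW}, let $\DD^\infty_c$ be the space of those
$f\in\KK_c(\GM)$ for which every iterate $\Lap^kf$ extends to an element of
$\KK_c(\GM)$.

\begin{thm}\label{sa}
If $(\GM,\rho)$ is complete, then $(\Lap,\DD_c^\infty)$ is essentially
self-adjoint on $\LL^2$, and its closure is $\Delta$.
\end{thm}

This applies in particular to treebolic space. For analogous results on
metric graphs see {\sc Kostenko and Nicolussi}~\cite{KN}, and for manifolds
with boundary see {\sc Bianchi, G\"uneysu and Setti}~\cite{BGS}. We use the
argument of {\sc Strichartz}~\cite{Str}. That route is discussed in
\cite[\S8]{BSSW}, where the missing point is identified as local regularity
for the adjoint operator. Theorem~\ref{main} supplies it, once the conditions
on the iterates have been dealt with.

\begin{lem}\label{borel}
For every $f\in\KK_c(\GM)$ there are $f_\varepsilon\in\DD_c^\infty$ such that
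$f_\varepsilon\to f$ and $\Lap f_\varepsilon\to\Lap f$ in $\LL^2$ as
$\varepsilon\to0$.
\end{lem}

\begin{proof}
Consider one of the finitely many pairs $(v,e)$ such that $e\in E_v$ and
$M_v$ meets the support of $f$. With $b=a_e'/a_e$, define functions on $M$ by
$$
c_0=f_e(0,\cdot),\qquad c_1=\partial_sf_e(0,\cdot),\qquad
c_{k+2}=-\Delta_Mc_k-\sum_{i=0}^k\binom ki\,b^{(k-i)}(0)\,c_{i+1}.
$$
Their supports lie in one compact set. By (A4), there is
$\tilde f\in\CC_c^\infty(S_e)$ with $\partial_s^k\tilde f(0,\cdot)=c_k$ for
all $k$. The recursion says that $\Lap\tilde f$ vanishes to infinite order at
$s=0$. Moreover, $\tilde f-f_e=s^2R$ with $R\in\CC_c^\infty(S_e)$.

Take $\theta\in\CC_c^\infty(\R)$ equal to $1$ near $0$. For small
$\varepsilon$, let $f_\varepsilon$ be obtained from $f$ by adding
$\theta(s/\varepsilon)\,s^2R$ on $S_e$, for each pair $(v,e)$. Values and
first derivatives on the bifurcation manifolds are unchanged, so
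$f_\varepsilon\in\KK_c(\GM)$. For $k\ge1$, the function $\Lap^kf_\varepsilon$
vanishes to infinite order on all of them, so $f_\varepsilon\in\DD_c^\infty$.
The added terms and their derivatives of order at most two are bounded
uniformly in $\varepsilon$, and their supports have measure $O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sa}]
The operator $1-\Delta$ is an isomorphism from $\Dom(\Delta)$, with the graph
norm, onto $\LL^2$. So it suffices to show that $(1-\Lap)\DD_c^\infty$ is
dense. Let $u\in\LL^2$ be orthogonal to it. By Lemma~\ref{borel},
$\langle u,\Lap f\rangle=\langle u,f\rangle$ for all $f\in\KK_c(\GM)$. Hence
$e^tu(\xi)$ is a very weak solution in $\R\times\GM$. By Theorem~\ref{main},
$u\in\KK(\GM)$ and $\Lap u=u$.

Fix a point $o$ and put $\varrho_m=\max\{1-\rho(o,\cdot)/m,\,0\}$. This
Lipschitz function satisfies $|\nabla\varrho_m|\le1/m$, and it has compact
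support by completeness and (A5). Applying \eqref{green} to $u$ and
$\varrho_m^2u$, we get
$$
\int\varrho_m^2u^2\,d\mu=-\EE(u,\varrho_m^2u)
=\int\Bigl(u^2|\nabla\varrho_m|^2-|\nabla(\varrho_mu)|^2\Bigr)\,d\mu
\le\frac{\|u\|_2^2}{m^2}.
$$
Letting $m\to\infty$ gives $u=0$.
\end{proof}

\begin{rmks}
(a) Let $\Lap^*$ be the adjoint of $(\Lap,\DD_c^\infty)$. The question in
\cite[\S8]{BSSW} is whether $\Dom(\Lap^*)\subset\WW^1_{\rm loc}(\GM)$. This
holds on every strip complex, complete or not. Indeed, if
$f\in\Dom(\Lap^*)$, then $u=f-(1-\Delta)^{-1}(1-\Lap^*)f$ is orthogonal to
$(1-\Lap)\DD_c^\infty$. By the first paragraph of the last proof,
$u\in\KK(\GM)$, while $f-u\in\Dom(\Delta)\subset\WW^1_0$.

(b) Lemma~\ref{borel} is needed because a function that is independent of $s$
near the bifurcation manifolds need not lie in $\DD_c^\infty$, although this
inclusion is used in the proof of \cite[Lemma 7.4]{BSSW}. On treebolic space,
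such a function has $\Lap f=s^2\partial_x^2f$ near a bifurcation line, and
this in general violates Kirchhoff's law when $\beta\mathsf p\ne1$.
\end{rmks}

\section{Appendix: the classical results used}

Apart from basic functional analysis and the Sobolev traces that enter the
definition of $\EE$, we have used the following facts. None of them involves
a boundary or junction condition.

\begin{itemize}
\item[(A1)] \emph{Interior regularity.} On a smooth Riemannian manifold
without boundary, with a smooth positive weight, every distributional
solution of the weighted heat equation in an open cylinder is smooth
\cite[Chs.~6--7]{Gr}.

\item[(A2)] \emph{Sobolev spaces on a closed Riemannian manifold $N$.} The
space $\LL^2(N)$ has an orthonormal basis of smooth eigenfunctions of
$\Delta_N$. For real $q$, the norm $\|(1-\Delta_N)^{q/2}f\|_2$ defines the
Sobolev space $H^q(N)$, and a smooth vector field maps $H^q(N)$ boundedly
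into $H^{q-1}(N)$ \cite[Chs.~4--5]{Ta}.

\item[(A3)] \emph{Sobolev embedding.} On a closed manifold or a bounded
convex Euclidean domain of dimension $d$, the space $H^r$ embeds continuously
into $\CC^k$ (of the closure) when $r>k+d/2$; see \cite[Ch.~4]{Ta} and
\cite[Ch.~4]{AF}. For domains we need only integer $r$.

\item[(A4)] \emph{Borel's theorem.} If $c_0,c_1,\dots$ are smooth functions
on $M$ supported in one compact set, there is
$\tilde f\in\CC_c^\infty(\R\times M)$ with
$\partial_s^k\tilde f(0,\cdot)=c_k$ for all $k$. This is
\cite[Theorem 1.2.6]{Ho} combined with a partition of unity.

\item[(A5)] \emph{The Hopf--Rinow theorem.} Closed balls in a complete,
locally compact length space are compact \cite[\S2.5]{BBI}.
\end{itemize}

The last two are used only in Section~\ref{uniq}.

\end{document}
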